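# ADAPTIVE MESH REFINEMENT FOR ARBITRARILY LONG BLACK HOLE EVOLUTIONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We give an Adaptive Mesh Refinement (AMR) algorithm for the 1-D Schwarzschild problem with maximal slicing and zero shift. We prove that it reaches any time $T$ with error $\varepsilon$ using $O(\log^3(T/\varepsilon))$ memory and $T\log^{O(1)}(T/\varepsilon)$ operations. We also prove that a fixed grid needs of order $T$ unknowns, whatever its polynomial order and radial coordinate.

## 1. Introduction

AMR goes back to Berger and Oliger.[1] It lets the mesh follow the solution: cells are divided where fine structure appears and given up when they are no longer needed. Choptuik[2] showed its power in Numerical Relativity, where it is now standard, also in combination with spectral elements.[3]

A classic black hole test is the Schwarzschild spacetime with maximal slicing and zero shift. Its slices are known exactly,[4,5] and they stretch without limit. The radial metric function $A$, normalized to 1 initially, develops an ever steeper peak of height of order $t^{4/3}$.[6,7] With 400 zones, the fixed grid code of Bernstein, Hobill and Smarr[8] acquires an error of about 25% in the horizon mass and crashes near $t=100M$.[9] Massó, Seidel and Walker[10] added AMR to that code. At $t=100M$ they saved factors of about 30 in time and 10 in memory. The longest run in this gauge known to us is Brewin's.[11] It stays stable to $1000M$, but by then the horizon area is wrong by 700%.

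The stretching can be avoided by changing the gauge, using a shift together with excision[9] or punctures.[12] The long-time accuracy reported in those works rests on numerical tests. Here we keep the original gauge and prove that the stretching costs only powers of a logarithm. We know of no earlier error bound or complexity bound for arbitrarily long evolutions of this problem.

Several ingredients are borrowed: solving the momentum constraint while leaving the Hamiltonian constraint free,[13] high degree on graded meshes,[14] Picard iteration at Chebyshev times,[15] and the sliding method.[16] The main new one is a weighted norm of the constraint violation that the nonlinear evolution dissipates. The dissipation is strong enough to absorb the feedback from truncation errors.

We set $M=1$. Maximal slicing with zero shift preserves volume, so we label the spheres by the volume $4\pi v$ that separates them from the throat:

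$$ds^2=-\alpha^2dt^2+r^{-4}dv^2+r^2d\Omega^2,\qquad A=\big(r(0,v)/r(t,v)\big)^4. \tag{1}$$

The momentum constraint gives $K^\theta{}_\theta=-\tfrac12K^v{}_v=C(t)/r^3$. Write a prime for $\partial_v$ and put

$$u=r^3/3,\qquad p=u',\qquad b=r^4u''.$$

The evolution of the metric, the lapse equation and the evolution of $K^v{}_v$ are

$$\dot u=-C\alpha,\qquad (r^4\alpha')'=6C^2\alpha/r^6,\qquad \dot C=\alpha b-r^4p\alpha'. \tag{2}$$

The algorithm has a small absolute constant $\kappa$ and one integer parameter $\ell$. Put

$$V=2^\ell,\qquad n=20\ell,\qquad \delta=2^{-n}=V^{-20},\qquad d=V^{-6}.$$

The mesh divides an interval $[a,V]$ into dyadic cells. The state consists of $C$ and a twice continuously differentiable spline $u$ of degree $n+3$.

We define a projection $\Pi$ onto these splines. On each cell, $(\Pi g)'''$ is the $L^2$ projection of $g'''$ onto polynomials of degree $n$, and $\Pi g$ matches $g,g',g''$ at the left end. Since $(g-\Pi g)'''$ is orthogonal to quadratics, $\Pi g$ also matches them at the right end.

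Let $\alpha$ solve the lapse equation with $\alpha'(a)=0$ and $\alpha(V)=1$. We evolve

$$\dot u=-C\,\Pi\alpha,\qquad \dot C=\alpha(a)b(a) \tag{3}$$

by repeating three operations.

1. **Step.** Advance (3) by a time $\tau$, with error at most $\delta\tau$ in the maximum norm of $(u,C)$. Keep $p(a)$ fixed, as (3) does. Lemma 4 gives $\tau$ and the integrator.
2. **Refine.** Bisect any cell whose length exceeds $\kappa$ times the value of $u$ at its left end, until no such cell remains.
3. **Discard.** Move $a$ to the last node at which $p\le d$.

On $[0,a]$ we report the constant values $u(a)$ and $\alpha(a)$. Initially $a=0$, $C=0$ and $u=\Pi U_0$. Here $U_0$ is the time-symmetric slice, and the first mesh comes from applying rule 2 to $U_0$ and the single cell $[0,V]$. After that the algorithm uses neither the exact solution nor the mass, and it never imposes the Hamiltonian constraint.

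## 2. Results

Hats denote the exact solution, which is symmetric at the throat and has lapse 1 at infinity. Memory counts real numbers, and work counts arithmetic operations, comparisons and roots.

**Theorem 1.** *There are absolute constants $\kappa$ and $k$ with the following property. Let $T\ge2$, $0<\varepsilon\le\frac12$ and $\ell=\lceil k\log(T/\varepsilon)\rceil$. Then the algorithm reaches time $T$, and after every cycle*

$$|A/\hat A-1|+|u-\hat u|+|C-\hat C|+|\Pi\alpha-\hat\alpha|\le\varepsilon\quad\text{on }[0,V]. \tag{4}$$

*The Hamiltonian constraint holds on $[a,V]$ to within $\varepsilon$. An apparent horizon exists, and its mass is within $\varepsilon$ of 1. The mesh has $O(\ell)$ cells, the memory is $O(\ell^3)$ and the total work is $T\ell^{O(1)}$.*

For comparison we allow any method that represents the lapse by polynomials on cells at rest in the zero-shift coordinates. Each cell $I$ may have its own degree $D_I$ and its own continuous, strictly monotone coordinate.

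**Theorem 2.** *Suppose that at some time in each unit subinterval of $[0,T]$ the cells in use cover the shell $2\le\hat r\le6$, and that on each of them the polynomial is within $1/10$ of $\hat\alpha$. Then, for large $T$,*

$$\sum_I(D_I+1)\ge cT,$$

*where the sum is over all cells ever used and $c>0$ is absolute.*

A fixed grid therefore needs of order $T$ unknowns, even with excision. It needs of order $T^2$ operations if it updates them in steps of bounded length. At fixed accuracy, AMR thus gains at least $T/\log^{O(1)}T$ in both memory and time. An adaptive method must still compute every coefficient once, so the work in Theorem 1 is optimal in this class up to logarithms.

We now give the proofs. Throughout, $\ell$ is large and $T\le V^{1/6}$. We write $X\lesssim Y$ for $X\le\text{const}\cdot Y$. Constants never depend on $\ell$, $T$ or the number of steps taken.

### 2.1. The exact slices

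Suppose $r\ge1$ and $0\le C\le2$. A solution of the lapse equation with $\alpha(a)>0$ and $\alpha'(a)=0$ is nondecreasing, and $z=r^4\alpha'/\alpha$ satisfies

$$z'=6C^2/r^6-z^2/r^4,\qquad\text{hence}\qquad 0\le z\le\sqrt6\,C\le5. \tag{5}$$

The exact slices[4,5] are labelled by the throat radius $\rho$, which decreases from 2 to $3/2$ as $t$ runs from 0 to $\infty$. With $\hat C^2=2\rho^3-\rho^4$, the slice $u=U(v;\rho)$ solves

$$r^4U''=1-2\hat C^2/r^3,\qquad U(0)=\rho^3/3,\qquad U'(0)=0. \tag{6}$$

Consequently

$$U'^2=1-2/r+\hat C^2/r^4,\qquad r^4U''=2r(1-U'^2)-3. \tag{7}$$

The function $U$ is convex, with $U'$ rising from 0 to 1, and $U_0=U(\cdot\,;2)$. For the limiting value $\rho=3/2$, the solution of (6) is the constant $9/8$.

Differentiating (6) in $v$ shows that $U'$ solves the lapse equation. Put $\varphi=\partial_\rho U$. Differentiating the first equation of (7) in $\rho$ shows that the Wronskian $r^4(U'\varphi'-U''\varphi)$ is independent of $v$. So $\varphi$ also solves the lapse equation, with $\varphi(0)=\rho^2$ and $\varphi'(0)=0$. It is therefore positive and nondecreasing in $v$, and

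$$|U(v;\rho_1)-U(v;\rho_2)|\le|U(V;\rho_1)-U(V;\rho_2)|\qquad(v\le V). \tag{8}$$

By (5), $\varphi$ has a finite limit $\varphi_\infty$, which is bounded for $\rho$ near 2. We have $\hat\alpha=\varphi/\varphi_\infty$ and $t=\int_\rho^2(\varphi_\infty/\hat C)\,d\rho$. In particular $t\lesssim\sqrt{2-\rho}$ near $\rho=2$.

At the throat, the last equation of (2) gives $0\le d\hat C/dt\le1$. Elsewhere it then gives $(\hat\alpha/U')'\le0$. The ratio tends to 1, so

$$\sqrt{1-2/\hat r}\le\hat\alpha\le1\qquad(\hat r\ge2). \tag{9}$$

**Lemma 1.** *There is $\gamma\in(0,1]$ such that $\hat\alpha\lesssim(\hat r-3/2)^\gamma$ whenever $\hat C\ge1$.*

*Proof.* Let $v_H$ be the position of $\hat r=2$. We need only consider $v\le v_H$. There $\hat z'\ge6/64-\hat z^2$, so $\hat z\gtrsim1$ for $1\le v\le v_H$. Hence $\hat\alpha(v)\lesssim\exp(-\gamma(v_H-v))$ for some $\gamma\in(0,1]$. Since $\hat C^2\le27/16$,

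$$\hat r^4U'^2\le(\hat r-\tfrac32)^2(\hat r^2+\hat r+\tfrac34).$$

Thus $\hat r'\le\hat r-3/2$, which gives $\exp(v-v_H)\le2(\hat r(v)-3/2)$. ∎

### 2.2. The shape of a computed slice

Define

$$\mu=b+2C^2/r^3,\qquad e=p^2+2\mu/r-C^2/r^4.$$

Both equal 1 on the exact slices. For every state, direct substitution gives

$$e'=\frac{2\mu'}r,\qquad b=2r(e-p^2)-3\mu,\qquad R-K_{ij}K^{ij}=\frac{2(1-e)}{r^2}, \tag{10}$$

where $R=-4ru''+2(1-p^2)/r^2$ is the scalar curvature. We measure the constraint violation by

$$\Lambda=|\mu(a)-1|+|e(a)-1|+4\int_a^V|\mu'|\,u^{-1/6}dv .$$

Put $\eta=V^{-14}$ and $r_a=r(a)$. On a cell, $h$ is the length and a subscript $L$ marks values at the left end. We call a state *admissible* if

$$\begin{gathered}
\Lambda\le V^{-15},\qquad 0\le C\le2,\qquad r\ge1,\qquad r_a\le3,\qquad u\le2V,\\
u(V)\ge V/4,\qquad p(V)\ge\tfrac12,\qquad -2\eta a\le p(a)\le d,\\
\kappa u/4\le h\le2\kappa u_L\quad\text{on every cell.}
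\end{gathered} \tag{11}$$

Then $|\mu-1|$, $|e-1|$ and $\int|\mu'|$ are at most $\eta$, and the definition of $e$ gives $|p|\le2$.

**Lemma 2.** *An admissible state has the following properties.*

*(a) $p(v)\ge-2\eta v$. Hence $u$, $r$ and $b$ are nondecreasing in $v$ up to an error $O(d^2)$.*

*(b) $r_a\ge3/2-10d$ and $C^2=2r_a^3-r_a^4+O(d^2)$.*

*(c) Put $x=(r-r_a)/r$. For a constant $k_1>2$, we have $p\ge x/2$ wherever $x\ge k_1d$.*

*(d) If $p\le d$ at a node $a_1>a$, then $r=3/2+O(d)$ on $[a,a_1]$.*

*(e) If $p>d$ at all nodes beyond $a$, there are $O(\ell)$ cells, and $S:=\int_a^Vr^{-4}dv\lesssim\ell$.*

*Proof.* (a) A maximal interval on which $p<0$ ends at a zero $v_+$ of $p$, because $p(V)>0$. There $b(v_+)\ge0$. On the interval $r\ge r(v_+)$, so

$$b=\mu-2C^2/r^3\ge b(v_+)-2\eta\ge-2\eta .$$

Integrate $p'=b/r^4$ from the left end, which is either $a$ or a zero of $p$. The last assertion follows from $\eta V^2=d^2$.

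(b) Suppose $r_a<3/2-10d$. While $r\le3/2-8d$, (10) gives $b\le-15d$. Hence $p'\le-2d$, $p\le d$ and $r'\le d$. These bounds therefore persist on $[a,a+1]$, which lies in the mesh because $|p|\le2$ and $u(V)\ge V/4$. Then $p(a+1)\le-d$, contrary to (a). The formula for $C^2$ is the value at $a$ of

$$r^4p^2=r^4-2r^3+C^2+O(\eta r^4). \tag{12}$$

(c) For $r\ge r_a$, (b) and (12) give

$$p^2=r^{-4}\int_{r_a}^r4s^2(s-\tfrac32)\,ds+O(d^2)\ge\tfrac38x^2-40dx-O(d^2).$$

So $|p|\ge x/2$ if $k_1$ is large, and (a) fixes the sign.

(d) By (c), $r(a_1)\le r_a+O(d)$. By (a), $r=r_a+O(d)$ on all of $[a,a_1]$. There

$$b=b(a)+O(d)=2r_a-3+O(d).$$

Now $a_1-a\gtrsim1$ and $\int_a^{a_1}b\,r^{-4}dv=p(a_1)-p(a)\le2d$. This forces $r_a\le3/2+O(d)$.

(e) Set aside the first cell. If $p<d/2$ somewhere in another cell, then by (c) and (11) both $r$ and $h$ are bounded on that cell. Since $p>d$ at both ends, $b$ takes a value $\le-cd$ and a value $\ge cd$ there, for a constant $c>0$. By (a), at most one cell can do this.

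The remaining cells form at most two intervals. On them $p\ge d/2$, so (a) and (c) give $p\gtrsim(d+|r-r_a|)/r$. On each interval

$$\int\frac{dv}u=\int\frac{3\,dr}{rp}\lesssim\int\frac{dr}{d+|r-r_a|}\lesssim\log\frac Vd\lesssim\ell .$$

By (11), each cell contributes at least $\kappa/4$ to this integral, and at most a constant to $S$. ∎

### 2.3. Dissipation of the constraint violation

**Lemma 3.** *If $\kappa$ is small enough, an admissible solution of (3) satisfies $\Pi\alpha=\alpha(1+O(\eta))$ and $\dot\Lambda\lesssim V\delta$.*

*Proof.* The constants in this proof are independent of $\kappa$. Put $E=\alpha-\Pi\alpha$.

*The projection error.* Fix a cell $I$ and let $\omega=\int_I|\mu'|\le\eta$. By (5) and (11), both $u/u_L$ and $\alpha/\alpha_L$ are $1+O(\kappa)$ on $I$. Introduce

$$\xi=\frac{v-v_L}{u_L}\in[0,2\kappa],\quad s=\frac1{r_L},\quad y=\frac u{u_L},\quad f=\frac\alpha{\alpha_L},\quad w=\frac{r^4\alpha'}{\alpha_L}.$$

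The definition of $\mu$ and the lapse equation become

$$y_\xi=p,\quad p_\xi=\tfrac s3\big(\mu y^{-4/3}-2C^2s^3y^{-7/3}\big),\quad f_\xi=\tfrac s3wy^{-4/3},\quad w_\xi=2C^2s^3fy^{-2}. \tag{13}$$

It follows that $f_{\xi\xi\xi}=s\Phi$, where $\Phi$ is a polynomial in $y^{-1/3},p,f,w,\mu,C,s$. No derivative of $\mu$ occurs.

Freeze $\mu$ at $\mu_L$ in (13). The initial values and parameters lie in a fixed compact set. So the frozen solution is holomorphic and bounded, with $y$ near 1, on a fixed disc $|\xi|\le\xi_0$. Take $4\kappa\le\xi_0$. On the cell, the frozen $\Phi$ then differs from its Taylor polynomial of degree $n$ by $O(2^{-n})$. By Gronwall's inequality, unfreezing $\mu$ changes $\Phi$ by $O(\omega)$.

The $L^2$ projection is a best approximation, and $E,E',E''$ vanish at the nodes. Therefore

$$\int_I|E'''|\lesssim\frac{h\,s\,\alpha_L}{u_L^3}(\omega+\delta),\qquad \max_I|E^{(j)}|\le h^{2-j}\int_I|E'''|\quad(j=0,1,2). \tag{14}$$

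In particular $|E|\lesssim\kappa^3\eta\alpha$, which is the first claim.

*The equation for $\mu$.* Insert $\dot u=-C\alpha+CE$ into the definition of $\mu$, and eliminate $\alpha''$ with the lapse equation. The result is

$$\dot\mu=\frac{4C}{3u}X+CG,$$

where

$$X=\dot C+r^4p\alpha'-\alpha b,\qquad G=r^4E''+\Big(\frac{4\mu}{r^3}-\frac{14C^2}{r^6}\Big)E .$$

Since $b'=\mu'+6C^2p/r^6$, the lapse equation gives $X'=-\alpha\mu'$. By (3), $X(a)=0$. The function $G$ vanishes at the nodes, so it is continuous and

$$\partial_t\mu'=-\frac{4C\alpha}{3u}\mu'+\frac{4Cp}{3u^2}\int_a^v\alpha\mu'\,dv+CG'. \tag{15}$$

At $v=a$ we have $\dot\mu=\dot p=0$, and hence $\dot e=2C(\alpha b-\dot C)/r^4=0$. The first two terms of $\Lambda$ are thus constant. From (14) and $h\le2\kappa u_L$,

$$\int_I|G'|\lesssim r_L^4\int_I|E'''|+\frac{\omega}{u_L}\max_I|E|\lesssim\kappa\frac{\alpha_L\,\omega}{u_L}+h\delta. \tag{16}$$

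*The weighted estimate.* Multiply (15) by $u^{-1/6}\operatorname{sgn}\mu'$, integrate, and exchange the order of integration in the second term. By Lemma 2(a) and $u\le2V$, the inner integral is

$$\int_v^V|p|\,u^{-13/6}dv\le\tfrac67u(v)^{-7/6}+O(d^2)\le\big(\tfrac67+O(V^{-10})\big)u(v)^{-7/6}.$$

The weight changes at the rate $\partial_tu^{-1/6}=(\frac16+O(\eta))C\alpha u^{-7/6}$. Together with (16), this gives

$$\frac d{dt}\int_a^V|\mu'|u^{-1/6}\le\Big(\frac16-\frac43+\frac87+O(\kappa+V^{-10})\Big)\int_a^VC\alpha|\mu'|u^{-7/6}+O(V\delta).$$

The three fractions add up to $-1/42$. We fix $\kappa\le1/8$ so small that the bracket is negative for large $V$. ∎

### 2.4. One step

**Lemma 4.** *There is $\tau=\ell^{-O(1)}$ such that, from any admissible state with $O(\ell)$ cells, the solution of (3) exists for a time $\tau$ and rule 1 can be carried out with $\ell^{O(1)}$ operations and $O(\ell^3)$ memory.*

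*Proof.* Let $F$ be the right side of (3). Perturb $(u,C)$, within the spline space, by complex amounts of size at most $\Delta=c\ell^{-2}$. If $g(V)=0$, then

$$\max|g|^2\le\Big(\int|g'|\Big)^2\le S\int r^4|g'|^2,\qquad S\lesssim\ell. \tag{17}$$

Thus $\int r^{-6}|g|^2\le S^2\int r^4|g'|^2$. For small $c$, the form $\int(r^4|g'|^2+6C^2r^{-6}|g|^2)$ therefore keeps a coercive real part under the perturbation. By the Lax–Milgram lemma, $\alpha$ depends holomorphically on the state, and $\alpha$ and $r^4\alpha'$ are bounded by $\ell^{O(1)}$.

On each cell, Markov's inequality gives

$$\max|u^{(j)}|\le\big(2(n+3)^2/h\big)^j\max|u|. \tag{18}$$

With the lapse equation and (11), this bounds $b(a)$ and $h^3\alpha'''$, hence also $\Pi\alpha$, by $\ell^{O(1)}$. So $F$ is holomorphic and $|F|\le B=\ell^{O(1)}$ on the ball of radius $\Delta$; we take $B\ge1$. On the half ball its Lipschitz constant is at most $2B/\Delta$. The solution $Y(t)=(u,C)$ is holomorphic for $|t|\le\Delta/(4B)$.

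Take $\tau=\Delta/(16nB)$. Let $\mathcal I$ be interpolation at $n$ Chebyshev times in $[0,\tau]$, whose norm is at most $n$. Starting from a constant, apply $n$ times the map

$$Y\mapsto Y(0)+\int_0^t\mathcal I F(Y)\,dt,$$

evaluating $F$ to within $\delta^2$. The iterates stay in the half ball, where the exact map contracts by $1/8$. Along the true solution the interpolation error is $O(nB(4n)^{-n})$. The final error is $O(\tau(B8^{-n}+n\delta^2))$, which is less than $\delta\tau$.

It remains to evaluate $F$. By (18), $u$ varies by less than 10% on complex discs of radius of order $h/n^2$ centred on the cell. Cut each cell into $O(n^2)$ pieces, each shorter than half that radius. Integrate the linear system for $(\alpha,r^4\alpha')$ from the values $(1,0)$ at $a$, using a power series on each piece. Accumulate the Legendre moments of $\alpha'''$ on the way, and divide by $\alpha(V)\ge1$ at the end. Errors are amplified by at most $\exp O(S)=V^{O(1)}$, so $O(\ell)$ terms per series suffice.

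One evaluation takes $\ell^{O(1)}$ operations and $O(\ell^2)$ memory. The iteration stores $O(n)$ states of size $O(\ell^2)$. ∎

### 2.5. The whole run

**Lemma 5.** *The state remains admissible up to time $T$, both during and after each step. Whenever $a>0$, we have $r_a=3/2+O(d)$. For $t\ge t_1:=V^{-2}$,*

$$u\le U_0-V^{-4}/40\quad\text{on }[a,V],\qquad C\gtrsim V^{-2}. \tag{19}$$

*Proof.* We view a step as the exact flow of (3) followed by a jump of size at most $\delta\tau$.

The initial slice solves the first two equations of (13) with $\mu=1$ and $C=0$. The argument for (14) gives $\int_I|(U_0-\Pi U_0)'''|\lesssim h\delta/u_L^2$. So initially $|u-U_0|\lesssim V\delta$ and $\Lambda\lesssim V^3\delta$. The other conditions in (11) hold too, since $U_0\le V+3$ and both $U_0(V)/V$ and $U_0'(V)$ tend to 1.

Regridding preserves admissibility. Refinement changes neither $u$ nor $\Lambda$, and on a new cell $u\le2h/\kappa+4h\le3h/\kappa$. Discarding $[a,a_1]$ raises the first two terms of $\Lambda$ by at most $3\int_a^{a_1}|\mu'|$, by (10). By Lemma 2(d) it lowers the third term by at least as much, and leaves $r_a=3/2+O(d)$. The bounds on $p(a)$ follow from Lemma 2(a) and rule 3, and steps do not change $p(a)$. After regridding, Lemma 2(e) allows us to apply Lemma 4.

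Now assume (11) up to some time. We show that its other conditions hold with a margin.

- By (18), a jump changes the first three derivatives of $u$ by $O(n^6\delta\tau)$. Since $\mu'=r^4u'''+4rpu''-6C^2p/r^6$, it changes $\Lambda$ by $O(V^3\delta\tau)$. With Lemma 3, $\Lambda=O(TV^3\delta)$, which is less than $V^{-16}$.
- By Lemma 3, $-3\le\dot u\le0$, and the jumps add up to $O(T\delta)$. This gives the upper bounds on $u$ and $r_a$ and the lower bound on $u(V)$. Since $\tau$ is small, it also gives both mesh conditions.
- Lemma 2(a,b) gives $r\ge3/2-11d$. With the previous item, $r_a=3/2+O(d)$ persists between discards.
- By (5), $|\dot p(V)|=C\alpha'(V)\lesssim V^{-4/3}$, so $p(V)$ stays near 1.
- For $t\le t_1$ we are in the first step and $a=0$. There $\dot C\le2$, so $b(0)\ge\frac12$, and (5) gives $\alpha\ge\exp(-\sqrt6\,CV)\ge\frac12$. Hence $t/4\le C\le2t$ and $u(t_1)\le u(0)-t_1^2/32$. This proves the first part of (19) for all later times.
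- For $t\ge t_1$ we now have $2-r_a\gtrsim V^{-4}$, whether or not $a=0$. Lemma 2(b) then gives $V^{-2}\lesssim C\le3/2$.

These margins exceed the effect of one jump. Continuity and induction complete the proof. ∎

A small constraint violation does not by itself make the error small, because $\hat C$ comes exponentially close to its limit and the slices depend very sensitively on it. We therefore use the second equation of (7), which does not contain $\hat C$.

**Lemma 6.** *For $t\ge t_1$, define $\rho$ by $U(V;\rho)=u(V)$. Then*

$$|u-U(\cdot\,;\rho)|\lesssim V^{-5}\quad\text{on }[0,V],\qquad |C^2-\hat C(\rho)^2|\lesssim V^{-5}.$$

*Proof.* If $a>0$, then $a\gtrsim1$. In that case extend $u$ to $[0,a]$ by letting $p$ fall linearly to zero over a length $\min(a,1)$ and stay zero further in. This differs from the reported constant by $O(d)$.

In all cases $u$ is now continuously differentiable and piecewise smooth on $[0,V]$, with $p(0)=0$, and it satisfies (19) there. By (10) and Lemmas 2 and 5, if $\zeta$ is a large enough constant multiple of $d$, then

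$$|r^4u''-2r(1-p^2)+3|\le\zeta r,\qquad r>\frac{3}{2(1+\zeta)}. \tag{20}$$

Consider $W=\lambda^{-3}U(\lambda^{7/2}v;\rho_1)$, with radius $r=(3W)^{1/3}$. By (7),

$$r^4W''=2r(\lambda-W'^2)-3. \tag{21}$$

For $\lambda=1\pm\zeta$ we have $|W-U(\cdot\,;\rho_1)|\lesssim\zeta V\lesssim V^{-5}$ on $[0,V]$.

Take $\lambda=1-\zeta$. At $\rho_1=2$, (19) gives $W>u$ everywhere. At $\rho_1=3/2$, $W(V)<u(V)$. Lower $\rho_1$ from 2 until $W$ first touches $u$, at $\rho_1=\rho_+$. A contact at $v<V$ would require $W'=p$ and $W''\ge u''$, with derivatives taken from the right. (At $v=0$ both slopes vanish.) This contradicts (20) and (21), so the contact is at $V$.

Take $\lambda=1+\zeta$. At $\rho_1=3/2$, (20) gives $W<u$ everywhere. At $\rho_1=2$, (19) gives $W>u$. Raise $\rho_1$ until the first contact, at $\rho_1=\rho_-$. By the same argument this contact is at $V$.

We have shown that

$$U(\cdot\,;\rho_-)-O(V^{-5})\le u\le U(\cdot\,;\rho_+)+O(V^{-5}),\qquad U(V;\rho_\pm)=u(V)+O(V^{-5}).$$

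The first claim follows from (8). At $v=0$ it gives $r_a=\rho+O(V^{-5})$, and Lemma 2(b) gives the second. ∎

*Proof of Theorem 1.* Let $\theta(t)$ be the exact time that belongs to the value $\rho$ of Lemma 6. During a step $\dot u(V)=-C$, so

$$\dot\theta=\frac{C}{\hat C(\theta)\,\hat\alpha(\theta,V)} .$$

Lemma 6 and (19) give $C/\hat C(\theta)=1+O(V^{-1})$. By (9) and $u(V)\ge V/4$, we have $\hat\alpha(\theta,V)=1+O(V^{-1/3})$. A jump changes $\theta$ by $O(V^2\delta\tau)$. At $t_1$ we have $U_0(V)-u(V)\lesssim V^{-4}$, so $2-\rho\lesssim V^{-4}$ and $\theta\lesssim V^{-2}$. Altogether

$$|\theta-t|\lesssim TV^{-1/3}\le\sigma:=V^{-1/6}.$$

The time derivatives of $\hat u$ and $\hat C$ are bounded, and $A/\hat A=(\hat u/u)^{4/3}$. So the first three terms of (4) are $O(\sigma)$.

For the lapse, put $g=\alpha-\hat\alpha/\hat\alpha(V)$ on $[a,V]$. Multiply the two lapse equations by $g$, integrate by parts and subtract. Using (5) and $g(V)=0$, we obtain

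$$\int_a^Vr^4g'^2\lesssim\big(\hat z(a)\hat\alpha(a)+\sigma(1+S)\big)\int_a^V|g'| .$$

If $a=0$, then $\hat z(a)=0$. If $a>0$, then $\hat r(a)=3/2+O(\sigma)$ and $\hat C\ge1$, so Lemma 1 gives $\hat\alpha\lesssim\sigma^\gamma$ on $[0,a]$. By (17), (9) and Lemma 3, the last term of (4) is $O(\ell^2\sigma^\gamma)$ on all of $[0,V]$.

By (10), the Hamiltonian constraint is $O(\eta)$. Marginally trapped spheres are the zeros of $p-C/r^2$. This function is nonpositive at $a$ and positive at $V$, so a zero exists. At any zero $e=2\mu/r$, and the horizon mass is

$$r/2=\mu/e=1+O(\eta).$$

For $k$ large, $T\le V^{1/6}$ and all these errors are below $\varepsilon$. There are $O(T/\tau)$ steps, so Lemmas 2(e) and 4 give the stated costs. ∎

### 2.6. Fixed grids

*Proof of Theorem 2.* We use two known late-time facts, Eqs. (36) and (37) of Ref. 7. The horizon lies at $v_H=\frac{3\sqrt3}4t+O(1)$, and the lapse there tends to $3\sqrt3/16<1/3$.

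At late times $U'\ge\hat C/4\ge1/4$ outside the horizon, so the shell $2\le\hat r\le6$ has bounded length in $v$. Among the given times we can therefore choose $m\gtrsim T$ late ones at which the shells are pairwise disjoint. By (9), $\hat\alpha$ rises across each of them from below $1/3$ to at least $\sqrt{2/3}$.

Consider a shell that lies in a single cell $I$ in use at that time. The polynomial $P$ on $I$ changes by more than $1/4$ across the shell, and $|P|\le1.1$ on $I$. Rescale the coordinate of $I$ to $[-1,1]$ and write it as $\cos\vartheta$. Bernstein's inequality gives $|dP/d\vartheta|\le1.1D_I$. So the shell occupies a length at least $1/(4.4D_I)$ of $0\le\vartheta\le\pi$, and $I$ can serve at most $14D_I$ of the shells in this way.

Every other shell contains an endpoint of a cell, and each endpoint lies in at most one shell. Hence $m\le\sum_I(14D_I+2)$. ∎

These results show that refinement can overcome slice stretching for arbitrarily long times, with a gain over fixed grids that grows almost linearly with the length of the run. They are asymptotic. We have not optimized the constants or run the algorithm, and we claim nothing about timings at $100M$. Theorem 1 concerns the partially constrained system (3) and does not cover the unconstrained equations used in Refs. 8 and 10. The proof relies on spherical symmetry and vacuum. A 3-D version would also have to follow gravitational radiation.
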